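# Maharam extensions of nonsingular shifts with infinite memory: K-property and a sharp type dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-stationary chains with complete connections on a finite alphabet whose kernels have square summable variations and are uniformly positive on the negative half-line. If the shift over such a chain is nonsingular and conservative, then either it is of type $II_1$ or almost all its ergodic components are of type $III_1$. For natural extensions of one-sided shifts, the Maharam extension is a $K$-automorphism in the second case. This extends a theorem of Danilenko and Lemańczyk on Bernoulli shifts and answers their question on Markov shifts. Square summability is optimal: under any bound on the variations that is not square summable, every orbit equivalence class of product type occurs.

## 0. Introduction

Our subject is Krieger's type and the Maharam extension of the shift over a non-stationary process with infinite memory. Let $A$ be a finite set with $|A|\ge2$, and let $X\subset A^{\mathbb Z}$ be a mixing topological Markov chain, for instance the full shift. Denote its one-sided version by $X^+$ and the shift by $T$, so that $(Tx)_n=x_{n+1}$. We write $x_{>n}:=(x_{n+1},x_{n+2},\dots)\in X^+$.

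A *kernel* $g$ assigns to each $y\in X^+$ a probability vector $g(\cdot|y)$ carried by the letters $u$ with $uy\in X^+$. It is *$\delta$-positive* if $g(u|y)\ge\delta$ for all such $u$ and $y$, and *positive* if this holds for some $\delta>0$. Let $v=(v_k)_{k\ge1}$ be a nonincreasing sequence of positive reals tending to $0$, and let $\|\cdot\|$ denote the $\ell^1$-norm. We call $g$ *$v$-regular* if $\|g(\cdot|y)-g(\cdot|y')\|\le v_k$ whenever $y$ and $y'$ share their first $k$ letters.

A probability $\mu$ on $X$ is a *$v$-regular chain* if
$$\mu(x_n=u\mid x_{>n})=g_n(u|x_{>n}),\qquad n\in\mathbb Z,$$
where all the kernels $g_n$ are $v$-regular and, for some $\delta>0$, those with $n\le0$ are $2\delta$-positive. No lower bound is imposed for $n>0$. The chain is *half-stationary* if $g_n=g_0$ for all $n\le 0$. Half-stationary chains describe natural extensions of one-sided shifts (see Section 3). Bernoulli and Markov measures correspond to kernels that depend on at most one letter of $y$.

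Conservative Bernoulli shifts with no equivalent invariant probability go back to Krengel [Kr]. Examples of type $III$ and $III_1$ are due to Hamachi [Ha] and Kosloff [Ko1]. Kosloff [Ko2], in the equilibrial case, and Danilenko and Lemańczyk [DaLe], in general, proved that a conservative half-stationary Bernoulli shift on two symbols either is of type $II_1$ or has a Maharam extension with property $K$. The latter authors obtained partial analogues for Markov shifts and asked whether the full statement holds for them [DaLe, §10, Problem (1)].

Later work removed half-stationarity from the statement about types. Björklund, Kosloff and Vaes [BjKoVa] proved the $II_1$/$III_1$ dichotomy for Bernoulli shifts on two symbols whose marginals do not converge to a point mass. Avraham-Re'em [Av] studied Markov shifts under the Doeblin condition. He proved the dichotomy when the transition matrices diverge, and in all cases for two symbols and for the golden mean shift. On infinite alphabets the dichotomy fails already for Bernoulli shifts [KoSo], [BeVa].

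All these measures have memory at most one. We determine exactly how much memory the dichotomy tolerates.

**Proposition 2.1 and Theorems 3.1, 4.1, 4.3.** *Let $\sum_kv_k^2<\infty$. Let $\mu$ be a $v$-regular chain for which $T$ is nonsingular and conservative.*

*(i) Suppose that there is a positive $v$-regular kernel $g$ with*
$$\sum_{n\in\mathbb Z}\int\|g_n(\cdot|x_{>n})-g(\cdot|x_{>n})\|^2\,d\mu(x)<\infty.\tag{0-1}$$
*Then $\mu$ is equivalent to the stationary chain with kernel $g$, and $T$ is ergodic of type $II_1$.*

*(ii) Otherwise almost every ergodic component of $T$ is of type $III_1$. If $\mu$ is half-stationary, then the Maharam extension of $T$ is a weakly mixing $K$-automorphism. If $\sum_kv_k<\infty$, then $T$ is ergodic, whether or not $\mu$ is half-stationary.*

For half-stationary product measures on two symbols this is [DaLe, Theorem 3.1]. For Markov measures it answers the question above (Corollary 3.2) and gives the dichotomy under the Doeblin condition on every mixing topological Markov chain. The assumption on $v$ cannot be relaxed at all.

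**Theorem 5.1.** *Let $\sum_kv_k^2=\infty$. Let $\mathcal R$ be the tail equivalence relation on a non-atomic infinite product of finite probability spaces. Then there is a half-stationary $v$-regular chain on the full shift on two symbols for which $T$ is nonsingular, conservative, ergodic and orbit equivalent to $\mathcal R$. In particular, the types $II_\infty$ and $III_\lambda$, $0\le\lambda<1$, all occur.*

The new difficulty is that, when $v$ is not summable, changing a few coordinates may have a large effect on the Radon–Nikodym cocycle through the remote ones. For half-stationary chains we deduce from conservativeness that this effect is small at infinitely many scales. For general chains the same effect obstructs the Hopf argument of [Ko3], [Da], [BjKoVa] and [Av]. We replace that argument by resampling a whole left tail and using martingale convergence. This determines the type but does not give ergodicity, which we leave open for general chains with $v\in\ell^2\setminus\ell^1$.

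Several ingredients are borrowed. The $\ell^2$ condition and the Hellinger estimate in Lemma 1.1 come from the theory of $g$-measures [JoÖb], [JoÖbPo]. Stopping a cocycle at its first crossing of a level is the device of [DaLe, Proposition 1.5]. Testing conservativeness by Hellinger integrals is an idea of [Ko2].

The paper is organized as follows. Section 1 contains coupling lemmas and our substitute for the Araki–Woods lemma. In Section 2 we treat type $II_1$ and draw consequences from conservativeness. The $K$-property is proved in Section 3 and the general dichotomy in Section 4. Section 5 is devoted to sharpness and Section 6 to open problems.

## 1. Chains and their couplings. A substitute for the Araki–Woods lemma

In Sections 1–4 we assume that $\sum v_k^2<\infty$ and that all kernels are $v$-regular. Put $\epsilon_L:=(\sum_{k\ge L}v_k^2)^{1/2}$. Fix $p$ such that the $p$-th power of the adjacency matrix of $X$ is positive. The letter $C$ denotes constants depending only on $X$, $v$ and $\delta$. Intervals consist of integers, and $\mathcal F_n$ is the $\sigma$-algebra generated by $x_{\ge n}$.

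For probability vectors $\alpha,\beta$, put $d:=\|\alpha-\beta\|$, $\mathcal H(\alpha,\beta):=\sum\sqrt{\alpha\beta}$ and $\operatorname{Ent}(\alpha|\beta):=\sum\alpha\log(\alpha/\beta)$. The same notation is used for measures. We have
$$d^2/8\le1-\mathcal H(\alpha,\beta)\le d/2.\tag{1-1}$$
If $\beta\ge\delta$ on a set carrying both vectors, then
$$2(1-\mathcal H(\alpha,\beta))\le\operatorname{Ent}(\alpha|\beta)\le d^2/\delta.\tag{1-2}$$
If also $\alpha\ge\delta$ on that set, then $|\log(\alpha/\beta)|\le d/\delta$ on it.

Let $I=[a,b)$, where $a=-\infty$ is allowed. Let $g_n$ and $h_n$, $n\in I$, be kernels; the $h_n$ are always assumed $\delta$-positive. Call the site $n$ *good* if $g_n$ is $\delta$-positive and *bad* otherwise. Starting from a *tail* $x_{\ge b}=y$, generate the word $x_I$ from right to left by the kernels $g_n$, and denote its law by $P_I^y$. The kernels $h_n$ define $Q_I^y$ in the same way. Put
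$$d_n(x):=\|g_n(\cdot|x_{>n})-h_n(\cdot|x_{>n})\|,\qquad f_n(x):=\log\frac{g_n(x_n|x_{>n})}{h_n(x_n|x_{>n})},$$
$$D_I:=\sum_{n\in I}d_n^2,\qquad S_I:=\sum_{n\in I}f_n.$$
Applying (1-1) and (1-2) site by site, we get
$$\operatorname{Ent}(P_I^y|Q_I^y)\le\delta^{-1}\int D_I\,dP_I^y,\tag{1-3}$$
$$\sum_w\sqrt{P_I^y(w)Q_I^y(w)}\;e^{D_I(wy)/8}\le1\qquad\text{for finite }I.\tag{1-4}$$

At a good site, $|f_n|\le d_n/\delta$ and the conditional mean of $f_n$ lies in $[0,d_n^2/\delta]$. Suppose that all sites of $I$ are good and $\mathcal E:=\int D_I\,dP_I^y<\infty$. Then $S_I$ is an $L^2$-bounded martingale plus a summable drift. Hence it converges almost surely and
$$\int|S_I|\,dP_I^y\le\delta^{-1}\big(\sqrt{\mathcal E}+\mathcal E\big).\tag{1-5}$$

If the sites $n+1,\dots,n+\ell+p$ are good then, whatever lies to the right of them, each admissible word of length $\ell$ occupies $[n+1,n+\ell]$ with probability at least $\delta^{\ell+p}$. We often combine this with the following consequence of regularity. If a probability $\lambda$ on $X^+$ gives mass at least $\gamma$ to each nonempty cylinder of length $\ell$, then
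$$\|g-h\|_\infty:=\sup_y\|g(\cdot|y)-h(\cdot|y)\|\le2v_\ell+\gamma^{-1}\int\|g(\cdot|y)-h(\cdot|y)\|\,d\lambda(y).\tag{1-6}$$

**Lemma 1.1.** *(i) For each $L\ge1$ there is $L'$ with the following property. Let the sites of $[b-L',b)$ be good, and let $x,x'$ be generated independently by the $g_n$ from arbitrary tails at $b$. Then with probability at least $1-1/L$ there is $\sigma\in[b-L',b]$ such that $x$ and $x'$ agree on $[\sigma,\sigma+L)$.*

*(ii) If $y$ and $y'$ share their first $L$ letters and $J=[a,\sigma)$, then*
$$\|P_J^y-P_J^{y'}\|^2\le4\delta^{-1}\epsilon_L^2+4\sum_{n\in J\text{ bad}}v_{L+\sigma-1-n}.$$

*Proof.* (i) In each batch of $L+p$ sites, both copies end with a prescribed word of length $L$ with conditional probability at least $\delta^{2(L+p)}$.

(ii) After a common word on $(n,\sigma)$, the two conditional laws at $n$ differ by at most $v_k$, where $k=L+\sigma-1-n$. By (1-1) and (1-2), their Hellinger integral is at least $1-v_k/2$, and at least $1-v_k^2/(2\delta)$ if $n$ is good. Multiply these bounds and apply (1-1). ∎

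The *merging coupling* runs two copies independently until the first $\sigma$ as in (i), and then uses a maximal coupling of the two conditional laws. If no $\sigma$ appears within $L'$ steps, the copies remain independent. When all sites are good, the two words agree outside the $L'$ rightmost sites with probability tending to $1$ as $L\to\infty$. This is uniform in the tails, the kernels and the interval.

In particular, for a positive kernel $g$, any measures generated by $g$ at all sites $n<N$ converge weakly, as $N\to\infty$, to one and the same limit $\nu_g$. This limit is $T$-invariant and mixing (cf. [JoÖb]). We call it the *stationary chain with kernel $g$*.

**Lemma 1.2.** *Let all sites of $I$ be good, and let $P_I^y(D_I\le B)\ge3/4$ for some $y$. Then $\int D_I^2\,dP_I^{y'}\le C(B)$ for every $y'$.*

*Proof.* Let $J=[a,c)\subset I=[a,b)$. Conditioning on $x_{\ge c}$, we find a tail $z$ with $P_J^z(D_J\le B)\ge3/4$. For any other tail $z'$, couple $P_J^z$ and $P_J^{z'}$ so that, with probability at least $3/4$, the words agree outside the $L'$ rightmost sites. Here $L'$ is a constant. On this event Minkowski's inequality gives
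$$\big|D_J(x)^{1/2}-D_J(x')^{1/2}\big|^2\le4(L'+1)+4\epsilon_1^2.$$
Thus there is $B'$ such that $P_J^{z'}(D_J>B')\le1/2$ for all such $J$ and $z'$. Restart the chain each time the accumulated sum of the $d_n^2$ exceeds $B'$. Since $d_n^2\le4$, we get $P_I^{y'}(D_I>k(B'+4))\le2^{-k}$ for all $k$. ∎

The next statement is our source of essential values. Suppose that for each $j\ge1$ we are given the following data, in which the index $j$ is suppressed:

- endpoints $-\infty\le a<b<c<\infty$;
- kernels $g_n,h_n$, $n<c$, with finitely many bad sites, none of them in $[a,c)$;
- a probability $P$ on $X$ under which the sites $n<c$ are generated by the $g_n$, and for which $\mathbb E D_{(-\infty,c)}<\infty$.

Put $S:=S_{(-\infty,c)}$.

**Proposition 1.3.** *Assume that, as $j\to\infty$,*

*(a) $b-a\to\infty$ and $\sup_{a\le n<c}\|g_n-h_n\|_\infty\to0$;*

*(b) $\mathbb ED_{[a,c)}$ is bounded and $\mathbb ED_{[b,c)}$ is bounded away from $0$;*

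*(c) either $a=-\infty$, or $v_{\lfloor(b-a)/2\rfloor}\sum_{n<a}(\mathbb Ed_n+1_{\rm bad}(n))\to0$.*

*Then there are $r_0,\kappa>0$ with the following property. For each $r\in(0,r_0)$ there are reals $\eta_j\to0$ and couplings $(x,x')$ of $P$ with itself, with $x_{\ge c}=x'_{\ge c}$, such that for large $j$, with probability at least $\kappa$,*
$$x_n=x_n'\ \text{ for all }n<a\qquad\text{and}\qquad\big|\,|S(x')-S(x)|-r\,\big|\le\eta_j.$$

*Proof.* By (b), Markov's inequality and Lemma 1.2, the second moments of $D_{[b,c)}$ are bounded. The Paley–Zygmund inequality then gives $\gamma>0$, independent of $j$, with $P(D_{[b,c)}\ge\gamma)\ge\gamma$.

*Step 1: creating the difference.* Start $x$ and $x'$ from a common tail at $c$ and run them independently. Put $\Delta_n:=S_{[n,c)}(x')-S_{[n,c)}(x)$. By (a), the increments of $\Delta_n$ on $[a,c)$ are bounded by some $\zeta_j\to0$. Let $\tau$ be the largest $n\in[b,c)$ with $|\Delta_n|\ge r$, and let $\tau:=b$ if there is none.

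At a good site with $d_n>0$, the function $f_n$ is at least $d_n/(2|A|)$ on one admissible letter and at most $0$ on another. Both letters have probability at least $\delta$. So the conditional variance of $f_n$ is at least $c_1d_n^2$, where $c_1:=(\delta/2|A|)^2$. Consequently, as long as $|\Delta_{n+1}|<r$, the conditional mean of $\Delta_n^2-\Delta_{n+1}^2$ is at least
$$(c_1-2r/\delta)\big(d_n(x)^2+d_n(x')^2\big).$$
For $r\le c_1\delta/4$ and large $j$, optional stopping yields
$$\tfrac12c_1\,\mathbb ED_{[\tau,c)}(x)\le\mathbb E\Delta_\tau^2\le4r^2.$$
Hence the event $\{|\Delta_\tau|<r,\ D_{[b,c)}(x)\ge\gamma\}$ has probability at most $8r^2/(c_1\gamma)$. This is at most $\gamma/2$ if $r_0$ is small. Thus $r\le|\Delta_\tau|\le r+\zeta_j$ with probability at least $\gamma/2$.

*Step 2: merging.* Let $L\to\infty$ so slowly that $L'\le(b-a)/2$ and $L'\zeta_j\to0$. From $\tau$ on, use the merging coupling. With probability tending to $1$ it produces $\sigma\in[\tau-L',\tau]$ at which the tails $y$ and $y'$ share $L$ letters. Moreover, $|\Delta_\sigma-\Delta_\tau|\le L'\zeta_j$.

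Put $J:=(-\infty,\sigma)$ and $k(n):=L+\sigma-1-n$. For $n<a$ we have $k(n)\ge(b-a)/2$. By Lemma 1.1(ii) and (c), $\|P_J^y-P_J^{y'}\|\to0$ uniformly. So $x_J=x'_J$ with probability tending to $1$.

*Step 3: the remote coordinates.* Let $x''$ be the concatenation of $x_J$ and $y'$. Put
$$\rho:=\prod_{n<\sigma}\frac{g_n(x_n|x''_{>n})}{g_n(x_n|x_{>n})},\qquad\xi_n:=\log\frac{h_n(x_n|x''_{>n})}{h_n(x_n|x_{>n})}.$$
When $x_J=x_J'$, we have
$$S(x')-S(x)=\Delta_\sigma+\log\rho-\sum_{n<\sigma}\xi_n.$$

Condition on everything generated down to $\sigma$, so that $x_J$ has law $P_J^y$. Then $\rho$ is a limit of likelihood ratios, and $\mathbb E|\rho-1|\le\|P_J^y-P_J^{y'}\|\to0$.

Next, $|\xi_n|\le v_{k(n)}/\delta$. By (1-2), the mean of $\xi_n$ under $h_n(\cdot|x_{>n})$ is at most $v_{k(n)}^2/\delta$ in modulus. Its mean under $g_n(\cdot|x_{>n})$ differs from that by at most $v_{k(n)}d_n(x)/\delta$. Splitting $\sum\xi_n$ into a martingale and a drift, we get
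$$\delta\,\mathbb E\Big|\sum_{n<\sigma}\xi_n\Big|\le\epsilon_L+\epsilon_L^2+\mathbb E\sum_{n<\sigma}v_{k(n)}d_n(x).$$
The last sum is at most
$$\epsilon_LD_{[a,c)}(x)^{1/2}+v_{\lfloor(b-a)/2\rfloor}\sum_{n<a}d_n(x),$$
where the second term is absent if $a=-\infty$. Its unconditional expectation tends to $0$ by (b) and (c). Thus $S(x')-S(x)-\Delta_\tau\to0$ in probability, and we may take $\kappa:=\gamma/4$. ∎

## 2. Nonsingular shifts over chains

In Sections 2–4, $\mu$ is a $v$-regular chain and $T$ is $\mu$-nonsingular. Let $\mu_n$ be the law of $x_{\ge n}$. Put $\omega_m:=d\mu\circ T^m/d\mu$ and $\phi_m:=\log\omega_m$.

The measure $\mu\circ T^m$ has kernel $g_{n-m}$ at site $n$. For $m\ge1$ we use the notation of Section 1 with $h_n:=g_{n-m}$, $n\le m$, adding a superscript $(m)$. These $h_n$ are $2\delta$-positive. For $i\le k\le m$, almost everywhere,
$$\log\mathbb E(\omega_m|\mathcal F_i)=\log\mathbb E(\omega_m|\mathcal F_k)-S^{(m)}_{[i,k)},\qquad\phi_m=\log\mathbb E(\omega_m|\mathcal F_k)-S^{(m)}_{(-\infty,k)}.\tag{2-1}$$

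The *Maharam extension* $\widehat T(x,t):=(Tx,t+\phi_1(x))$ preserves $d\mu\times e^{-t}dt$. We use the following standard facts [Aa], [DaSi].

- $T$ is conservative if and only if $\sum_{m\ge1}\omega_m=\infty$ a.e. In that case $\widehat T$ is conservative.
- Almost every ergodic component of $T$ is of type $III_1$ if and only if no $\widehat T$-invariant function depends on $t$.
- $\widehat T$ is a *$K$-automorphism* if there is a $\sigma$-finite sub-$\sigma$-algebra $\mathcal G\supset\widehat T^{-1}\mathcal G$ such that $\bigvee_m\widehat T^m\mathcal G$ is the full $\sigma$-algebra and $\bigcap_m\widehat T^{-m}\mathcal G$ is trivial. A conservative $K$-automorphism is weakly mixing [Pa], [SiTh].

Let $\mathcal U$ be the unit ball of $L^\infty(\mathbb R)$ with a metric for the weak$^*$ topology. It is compact, and the translations $(\theta_r\psi)(t):=\psi(t-r)$ define a jointly continuous action on it. We regard a function $F$ on $X\times\mathbb R$ with $|F|\le1$ as a Borel map $x\mapsto F_x:=F(x,\cdot)\in\mathcal U$. Invariance under $\widehat T$ then reads
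$$F_{T^mx}=\theta_{\phi_m(x)}F_x.\tag{2-2}$$

**Proposition 2.1.** *If (0-1) holds for a positive kernel $g$, then $\mu\sim\nu_g$.*

*Proof.* Let $\mu^N$ coincide with $\mu$ on $\mathcal F_N$ and be generated by $g$ at the sites $n<N$. By (1-3) and (0-1), $\operatorname{Ent}(\mu|\mu^N)$ is bounded. Since $\mu^N\to\nu_g$ weakly and relative entropy is lower semicontinuous, $\mu\ll\nu_g$. By nonsingularity, the set $\{d\mu/d\nu_g>0\}$ is $T$-invariant. It is conull because $\nu_g$ is ergodic. ∎

For $0\le n<m$, put $s_n^{(m)}:=\int(d_n^{(m)})^2\,d\mu+1_{\rm bad}(n)$. Note that $s_n^{(m)}\le5$.

**Lemma 2.2.** *For each $m\ge1$,*
$$\int\sqrt{\omega_m}\,d\mu\le C\exp\Big(-C^{-1}\sum_{0\le n<m}s_n^{(m)}\Big).$$

*Proof.* For $I=[a,b)\subset[0,m)$, put $\mathcal H(I):=\sup_y\mathcal H(P_I^y,Q_I^y)$. This quantity is submultiplicative over adjacent intervals. Restriction to $\mathcal F_0$ can only increase a Hellinger integral, so $\int\sqrt{\omega_m}\,d\mu\le\mathcal H([0,m))$.

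It suffices to find constants $\kappa>0$ and $C_1$ such that $\mathcal H(I)>1-\kappa$ implies $\sum_Is_n^{(m)}\le C_1$. Indeed, we can then cut $[0,m)$ into intervals with sums in $(C_1,C_1+5]$ and a remainder with sum at most $C_1$.

Let $\mathcal H(I)>1-\kappa$. By (1-1), for some $y$ the measures $P:=P_I^y$ and $Q:=Q_I^y$ satisfy $\varepsilon:=\|P-Q\|\le\sqrt{8\kappa}$. Fix $\ell$ with $v_\ell\le\delta/2$, and put $I':=[a,b-\ell-p)$.

Suppose that $n\in I'$ is bad. Then there are a letter $u$ and a word $w$ of length $\ell$ such that $uw$ is admissible and $g_n(u|\cdot)\le3\delta/2$ on the cylinder $[w]$. Let $E$ be the event that $w$ occupies $[n+1,n+\ell]$, and let $E':=E\cap\{x_n=u\}$. Then
$$2\delta Q(E)\le Q(E')\le P(E')+\varepsilon\le\tfrac32\delta Q(E)+2\varepsilon.$$
As $Q(E)\ge\delta^{\ell+p}$, this is impossible for small $\kappa$. So all sites of $I'$ are good.

By (1-4), $P(D_I>24)\le\varepsilon+e^{-3}\le1/4$ for small $\kappa$. Conditioning on $x_{\ge b-\ell-p}$ shows that Lemma 1.2 applies to $I'$. Hence $\int D_{I'}\,d\mu\le C$. The other sites of $I$ contribute at most $5(\ell+p)$. ∎

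**Lemma 2.3.** *Let $T$ be conservative, and let $0\le s_n\le s_n^{(m)}$ for all $m>n\ge0$. Then there are intervals $[a_j,b_j)$ with $a_j\to\infty$ and $b_j-a_j\to\infty$ such that*
$$\sum_{a_j\le n<b_j}s_n\to0,\qquad v_{\lfloor(b_j-a_j)/2\rfloor}\sum_{0\le n<a_j}\sqrt{s_n}\to0.$$
*Moreover, $\bigcap_n\mathcal F_n$ is trivial mod $\mu$.*

*Proof.* Conservativeness forces $\sum_m\int\sqrt{\omega_m}\,d\mu=\infty$. By Lemma 2.2, $\sum_{n<2^K}s_n\le CK$ for infinitely many $K$. Put
$$t_k:=2^{-k/2}\sum_{0\le n<2^k}\sqrt{n+1}\,s_n.$$
Changing the order of summation gives $\sum_{k\le K}t_k\le4\sum_{n<2^K}s_n$. Hence $t_k\le C$ for infinitely many $k$. For such $k$ and $N:=2^k$ we obtain
$$\sum_{N/2\le n<N}s_n\le C,\qquad\sum_{0\le n<N}\sqrt{s_n}\le C\sqrt N,$$
the second bound by the Cauchy–Schwarz inequality.

Since $v$ is nonincreasing and square summable, $\sqrt k\,v_k\to0$. Given $j$, take such an $N\ge j2^{j+2}$ with $\sqrt N\,v_{N/2^{j+2}}\le1/j$. Cut $[N/2,N)$ into $2^j$ equal intervals, and let $[a_j,b_j)$ be one on which the sum of the $s_n$ is least. These intervals have the required properties.

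For the last claim, take $s_n:=1_{\rm bad}(n)$. For large $j$, all sites of $[a_j,b_j)$ are good. Start the merging coupling at $b_j$, with $L\to\infty$ and $L'\le(b_j-a_j)/2$. By Lemma 1.1(ii), the laws of $x_{<a_j}$ given two different tails at $b_j$ are $o(1)$-close, uniformly in the tails. So $\mu(E|\mathcal F_{b_j})\to\mu(E)$ for every cylinder $E$. ∎

## 3. Maharam extensions. Half-stationary case

Consider a nonsingular one-sided shift on $X^+$, with coordinates indexed by $n\ge0$ and kernels $g_n$. Extend the measure to $X$ by putting $g_n:=g_0$ for $n<0$. Then $\mu$ and $\mu\circ T$ have the same kernels at all $n\le0$. Therefore $T$ is nonsingular and $\omega_1(x)=(d\mu_0/d\mu_1)(x_{\ge1})$. This means that $T$ is the natural extension of the one-sided shift in the sense of [SiTh].

In this section $h_n:=g_0$ for all $n$. Thus $d_n=f_n=0$ for $n\le0$.

**Theorem 3.1.** *Let $\mu$ be half-stationary and let $T$ be conservative. If $\sum_{n>0}\int d_n^2\,d\mu=\infty$, then $\widehat T$ is a weakly mixing $K$-automorphism.*

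*Proof.* Let $\mathcal G$ be the product of $\mathcal F_0$ with the Borel $\sigma$-algebra of $\mathbb R$. Since $\phi_1$ is $\mathcal F_0$-measurable, $\widehat T^{-1}\mathcal G\subset\mathcal G$ and the algebras $\widehat T^m\mathcal G$ generate the full $\sigma$-algebra. Let $F$, with $|F|\le1$, be measurable with respect to $\bigcap_m\widehat T^{-m}\mathcal G$. We must show that $F$ is constant.

For each $m\ge1$, $F$ is a function of $x_{\ge m}$ and $t+\phi_m(x)$. By (2-1),
$$x\mapsto\theta_{-S_{[0,m)}(x)}F_x\quad\text{is $\mathcal F_m$-measurable.}\tag{3-1}$$

Put $s_n:=\int d_n^2\,d\mu+1_{\rm bad}(n)$. This equals $s_n^{(m)}$ for all $m>n\ge0$. Take $a_j,b_j$ from Lemma 2.3, and let $c_j$ be the largest integer with $\sum_{a_j\le n<c_j}s_n<1$. It is finite by assumption, and $c_j\ge b_j$ for large $j$. All sites of $[a_j,c_j)$ are good.

*Claim A.* $\max_{a_j\le n\le c_j}\|g_n-g_0\|_\infty\to0$.

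The law of $x_{\ge n+1}$ under $\mu\circ T$ is $\mu_n$. Since $\bigcap_n\mathcal F_n$ is trivial,
$$\|\mu_n-\mu_{n+1}\|=\int|\mathbb E(\omega_1|\mathcal F_{n+1})-1|\,d\mu\to0.\tag{3-2}$$
The number $\bar d_n:=\int d_n\,d\mu$ is the distance from $\mu_n$ to the measure obtained from $\mu_{n+1}$ by prepending a letter with kernel $g_0$. So (3-2) gives $\bar d_n-\bar d_{n+1}\to0$. As $\sum_{a_j\le n<c_j}\bar d_n^{\,2}<1$ and $c_j-a_j\to\infty$, it follows that $\max_{a_j\le n\le c_j}\bar d_n\to0$.

Fix $\ell$. For $n\in[a_j,c_j]$, put $n':=\min(n,c_j-\ell-p-1)$. For large $j$, the measure $\mu_{n'+1}$ gives mass at least $\delta^{\ell+p}$ to each nonempty cylinder of length $\ell$. By (3-2), $\mu_{n+1}$ gives it at least half of that. Now (1-6) bounds the upper limit in Claim A by $2v_\ell$, and $\ell$ is arbitrary.

Claim A implies that $s_{c_j}\to0$, and hence $\int D_{[b_j,c_j)}\,d\mu\to1$. Also, $\bar d_n+1_{\rm bad}(n)\le2\sqrt{s_n}$. So Proposition 1.3 applies with $P=\mu$ and $(a,b,c)=(a_j,b_j,c_j)$. It provides $r_0$ and $\kappa$.

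*Claim B.* If $0<r<r_0$, then $\theta_rF_x=F_x$ a.e.

By (3-1), the set where this equality holds belongs to every $\mathcal F_m$. So it is null or conull; suppose that it is null. By Lusin's theorem there is a compact set $K$ with $\mu(K)>1-\kappa/3$ on which $F_x$ is continuous and $\theta_rF_x\ne F_x$.

For the couplings of Proposition 1.3, (3-1) gives $F_{x'}=\theta_{S(x')-S(x)}F_x$ almost surely. Both marginals equal $\mu$. So for each large $j$ there are $x,x'\in K$ which agree at all $n<a_j$ and satisfy $F_{x'}=\theta_sF_x$ with $||s|-r|\le\eta_j$. A limit point $z\in K$ of these pairs satisfies $F_z=\theta_{\pm r}F_z$, a contradiction.

By Claim B, $F$ does not depend on $t$. By (3-1) it is then measurable with respect to $\bigcap_m\mathcal F_m$, and hence constant. Weak mixing follows because $\widehat T$ is conservative. ∎

**Corollary 3.2.** *Consider a nonsingular one-sided Markov shift on a finite alphabet, with strictly positive initial distribution and transition matrices. If its natural extension is conservative and not of type $II_1$, then the Maharam extension of that natural extension is a weakly mixing $K$-automorphism.*

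*Proof.* The kernels $g_n(u|y)=\mu(x_n=u\mid x_{n+1}=y_1)$ depend on one letter of $y$, and $g_0$ is positive. Apply Proposition 2.1 and Theorem 3.1. ∎

## 4. Maharam extensions. General case

**Theorem 4.1.** *Let $T$ be conservative, and suppose that (0-1) fails for every positive kernel $g$. Then almost every ergodic component of $T$ is of type $III_1$.*

We first record what nonsingularity says about the negative half-line.

**Lemma 4.2.** *For every $m\ge1$, $\int D^{(m)}_{(-\infty,0)}\,d\mu<\infty$. Moreover, $\|g_n-g_{n-1}\|_\infty\to0$ as $n\to-\infty$.*

*Proof.* By (1-4),
$$\int\exp\big(-S^{(m)}_{[i,0)}/2+D^{(m)}_{[i,0)}/8\big)\,d\mu\le1\qquad\text{for all }i<0.$$
By (2-1), $S^{(m)}_{[i,0)}$ has a finite limit a.e. as $i\to-\infty$. Fatou's lemma shows that $D^{(m)}_{(-\infty,0)}<\infty$ a.e., and Lemma 1.2 then gives integrability. The second assertion follows from the case $m=1$ and (1-6). ∎

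*Proof of Theorem 4.1.* We distinguish two cases.

*Case 1: the part of the series (0-1) with $n\le0$ converges for some $2\delta$-positive $g$.*

Let $\mu'$ coincide with $\mu$ on $\mathcal F_1$ and be generated by $g$ at all $n\le0$. Take $h_n:=g$. By (1-3), $\mu\ll\mu'$. Hence $\mu'(D_{(-\infty,1)}\le B)>0$ for some $B$. By Lévy's zero-one law, there are $i\le0$ and $y$ with
$$Q^y_{(-\infty,i)}(D_{(-\infty,i)}\le B)\ge3/4.$$
Lemma 1.2 and (1-3), with the roles of $g_n$ and $h_n$ exchanged, give $\mu'\ll\mu$.

Thus $\mu$ is equivalent to the half-stationary chain $\mu'$. The part of (0-1) with $n>0$ is the same for both measures, and it diverges. By Theorem 3.1, $\widehat T$ is ergodic, and even a $K$-automorphism.

*Case 2: there is no such $g$.* Then
$$\int D^{(m)}_{(-\infty,i)}\,d\mu\to\infty\quad\text{as }m\to\infty,\quad\text{for every }i\le0.\tag{4-1}$$
Indeed, suppose that these integrals are bounded along a sequence of $m$. By the Arzelà–Ascoli theorem, we may assume that $g_{-m}$ converges uniformly to a kernel $g$ along it. By Lemma 4.2, $g_{n-m}\to g$ for each $n$. Fatou's lemma then puts us in Case 1.

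Let $F$ be $\widehat T$-invariant, with $|F|\le1$. Write $P_i^x$ for the law of the point obtained from $x$ by generating all sites $n<i$ anew. This is the conditional measure of $\mu$ given $\mathcal F_i$. Martingale convergence, applied to a countable dense subset of $C(\mathcal U)$, shows that
$$\Gamma_i(x):=\int\operatorname{dist}(F_z,F_x)\,dP_i^x(z)\to0\quad\text{a.e. as }i\to-\infty.$$
By the theorems of Egorov and Lusin, $X$ is covered mod $0$ by countably many compact sets $K$ on which $F_x$ is continuous and $\Gamma_i\to0$ uniformly. Since $\widehat T$ is conservative, for a.e. $x\in K$ there are $m_j\to\infty$ with
$$T^{m_j}x\in K,\qquad T^{m_j}x\to x,\qquad\phi_{m_j}(x)\to0.$$

Fix such an $x$. Discarding a null set, we may assume that (2-1) and (2-2) hold at $x$ and $P_i^x$-a.e., for all $m\ge1$ and $i\le0$. We may also assume that, for each $m$, as $i\to-\infty$,
$$\lambda_i:=\log\mathbb E(\omega_m|\mathcal F_i)(x)\to\phi_m(x),\qquad\mathcal E_i:=\int D^{(m)}_{(-\infty,i)}\,dP_i^x\to0.$$
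The second limit holds because $\mathcal E_i=\mathbb E(D^{(m)}_{(-\infty,0)}|\mathcal F_i)(x)-D^{(m)}_{[i,0)}(x)$ and $D^{(m)}_{(-\infty,0)}$ is integrable.

Let $H:=\{s\in\mathbb R:\theta_sF_x=F_x\}$, a closed subgroup of $\mathbb R$. Fix $r>0$. It suffices to prove that $r\in H$.

From now on $m=m_j$, and we omit the superscript $(m)$. Let $i_j$ be the least $i\le0$ such that $\mathcal E_i\ge1$ or $|\lambda_i|\ge r$, and put $i_j:=0$ if there is none. This is well defined for large $j$. Put $I_j:=(-\infty,i_j)$. Since $\mathcal E_{i_j-1}<1$, Markov's inequality and Lemma 1.2 give
$$\sup_y\int D_{I_j}\,dP^y_{I_j}\le C.\tag{4-2}$$
By (4-1) and (4-2), $i_j\to-\infty$. In particular, for large $j$, either $\mathcal E_{i_j}\ge1$ or $|\lambda_{i_j}|\ge r$.

*Claim A.* $\sup_{n<i_j}\|g_n-g_{n-m_j}\|_\infty\to0$.

Otherwise, along a subsequence, this norm is at least $2\eta>0$ at some $n_j<i_j$. Fix $k$. By Lemma 4.2, the norm is at least $\eta$ on $(n_j-k,n_j]$ for large $j$. Choose $\ell$ with $v_\ell\le\eta/4$. By (1-6), $\int d_n\,d\mu\ge\delta^{\ell+p}\eta/2$ at each of these $k$ sites. For large $k$ this contradicts (4-2).

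It follows that $|\lambda_{i_j}-\lambda_{i_j-1}|=|f_{i_j-1}(x)|\to0$. Therefore $|\lambda_{i_j}|\le r+o(1)$.

*Claim B.* If $z$ has law $P^x_{i_j}$, then $\operatorname{dist}(\phi_{m_j}(z),H)\to0$ in probability.

By (2-1),
$$\phi_{m_j}(z)=\lambda_{i_j}-S_{I_j}(z).\tag{4-3}$$
This is bounded in probability by (1-5) and (4-2). Also $F_z\to F_x$ in probability, because $\Gamma_{i_j}(x)\to0$.

Suppose for a moment that the sites of $I_j$ are generated by the kernels $g_{n-m_j}$ instead, and call the resulting law $Q_j$. Then $T^{m_j}z$ has law $P_{i_j-m_j}^{T^{m_j}x}$. Since $T^{m_j}x\in K$ and $T^{m_j}x\to x$, we get $F_{T^{m_j}z}\to F_x$ in $Q_j$-probability.

By (1-3) and (4-2), $\operatorname{Ent}(P^x_{i_j}|Q_j)$ is bounded. The inequality
$$P(E)\log(1/Q(E))\le\operatorname{Ent}(P|Q)+\log2$$
therefore transfers this convergence to $P^x_{i_j}$. In view of (2-2), both $F_z$ and $\theta_{\phi_{m_j}(z)}F_z$ tend to $F_x$ in probability. Joint continuity of $\theta$ proves the claim.

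Pass to a subsequence along which $\mathcal E_{i_j}$ converges. If the limit is $0$, then $|\lambda_{i_j}|\to r$, and $S_{I_j}\to0$ in probability by (1-5). Then (4-3) and Claim B give $r\in H$.

If the limit is positive, apply Proposition 1.3 with $P=P^x_{i_j}$, $a=-\infty$ and $c=i_j$. Choose $b$ so that $[b,c)$ carries at least half of $\mathcal E_{i_j}$. The hypotheses hold by Claim A and (4-2). For every sufficiently small $r'>0$, the proposition, (4-3) and Claim B give points $z,z'$ such that $\phi_{m_j}(z)$ and $\phi_{m_j}(z')$ are $o(1)$-close to $H$ and differ by $\pm r'+o(1)$. Thus $r'\in H$. Hence $H=\mathbb R$, and again $r\in H$. ∎

The ergodicity statement is obtained by adapting the Hopf argument of [Ko3] and [Da].

**Theorem 4.3.** *If $\sum_kv_k<\infty$ and $T$ is conservative, then $T$ is ergodic.*

*Proof.* Let $\mathcal I$ be the invariant $\sigma$-algebra, and let $E\in\mathcal I$. Choose continuous functions $\psi_l\ge0$ with $\mathbb E(\psi_l|\mathcal I)\to1_E$ a.e. By the Hurewicz ergodic theorem [Aa],
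$$\frac{\sum_{m=1}^N\omega_m\cdot\psi_l\circ T^m}{\sum_{m=1}^N\omega_m}\to\mathbb E(\psi_l|\mathcal I)\quad\text{a.e.},$$
and the denominators diverge a.e. Let $X_0$ be a conull set on which all this holds, together with (2-1).

Suppose that $x,x'\in X_0$ differ only at finitely many negative sites. By (2-1) with $k=0$ and the summability of $v$, there is $B$ with $B^{-1}\le\omega_m(x')/\omega_m(x)\le B$ for all $m\ge1$. Also $\psi_l(T^mx)-\psi_l(T^mx')\to0$ as $m\to\infty$. Hence
$$\mathbb E(\psi_l|\mathcal I)(x')\le B^2\,\mathbb E(\psi_l|\mathcal I)(x).$$
Letting $l\to\infty$ and using symmetry, we obtain $1_E(x)=1_E(x')$.

Fix $i<0$. For a.e. value of $x_{\ge0}$, each of the finitely many measures $P_i^x$ with that value is carried by $X_0$. Any two of them can be coupled so that the points differ at finitely many negative sites with probability arbitrarily close to $1$. So they give $E$ the same mass, and $\mu(E|\mathcal F_i)$ is $\mathcal F_0$-measurable. Letting $i\to-\infty$, we get $E\in\mathcal F_0$. By invariance, $E\in\bigcap_n\mathcal F_n$, which is trivial by Lemma 2.3. ∎

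## 5. Forcing other Krieger types

In this section $\sum v_k^2=\infty$ and $X=\{-1,1\}^{\mathbb Z}$, and $\nu$ is the uniform Bernoulli measure. Let $(Y,\eta)=\prod_{j\ge1}(Y_j,p_j)$ be non-atomic, with $Y_j$ finite and $p_j>0$. Let $\mathcal R$ be its tail equivalence relation. The Radon–Nikodym cocycle of $\mathcal R$ is $\Delta(y,y')=\prod_jp_j(y'_j)/p_j(y_j)$. Such relations exist in all the types $II_1$, $II_\infty$ and $III_\lambda$, $0\le\lambda\le1$ [ArWo], [DaSi].

**Theorem 5.1.** *There is a half-stationary $v$-regular chain $\mu$ on $X$, with $g_0\equiv1/2$ and all kernels $1/4$-positive, for which $T$ is nonsingular, conservative, ergodic and orbit equivalent to $\mathcal R$.*

We encode the $j$-th coordinate of $Y$ by an almost invariant function of a long block. Conservativeness is forced inductively, in the spirit of [Kr], [Ha] and [DaLe, §4].

*Proof. Construction.* For an interval $I=[b-N,b)$, put
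$$\sigma_N^2:=\sum_{k\le N}v_k^2,\qquad w_k:=v_k/\sigma_N,\qquad Z_I(x):=\sum_{k=1}^Nw_kx_{b-k}.$$
As $N\to\infty$, we have $\max_kw_k=w_1\to0$. So the $\nu$-law of $Z_I$ tends to the standard Gaussian measure $\gamma$. By monotonicity of $v$,
$$\|Z_I\circ T-Z_I\|^2_{L^2(\nu)}\le2w_1^2\to0.\tag{5-1}$$

We define positive functions $\rho_j,\rho_j'$, depending on a block $I_j$, by induction. At step $j$, put
$$\vartheta_j:=\prod_{i<j}\frac{\min\rho_i'}{\max\rho_i'},\qquad M_j:=\lceil j/\vartheta_j\rceil.$$
Cut $\mathbb R$ into $|Y_j|$ intervals of equal $\gamma$-measure, and let $\chi_j:\mathbb R\to Y_j$ label them. Choose a bounded function $\ell_j$, Lipschitz with some constant $K_j$, such that
$$\int e^{\ell_j}\,d\gamma=1,\qquad\int\big|e^{\ell_j}-|Y_j|\,p_j\circ\chi_j\big|\,d\gamma<2^{-j}.$$

Take an interval $I_j$ of length $N$ whose $M_j$-neighbourhood $\widetilde I_j$ lies to the right of $0$ and of $\widetilde I_{j-1}$. Let $\pi_j:=\chi_j(Z_{I_j})$, and let $q_j$ be the $\nu$-law of $\pi_j$. Put
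$$\rho_j:=\frac{e^{\ell_j(Z_{I_j})}}{\int e^{\ell_j(Z_{I_j})}\,d\nu},\qquad\rho_j':=\frac{p_j(\pi_j)}{q_j(\pi_j)},\qquad B_j:=\bigcup_{m=1}^{M_j}\{\pi_j\circ T^m\ne\pi_j\}.$$
By the central limit theorem and (5-1), we can take $N$ so large that

(a) $\|\rho_j-\rho_j'\|_{L^1(\nu)}<2^{-j}$ and $|\log(|Y_j|q_j)|<2^{-j}$;

(b) $\nu(B_j)<2^{-j}/|Y_j|$;

(c) $\sigma_N\ge2K_j\max(1,v_1)$.

Let $\mu$ be the measure under which the blocks $I_j$ and the remaining coordinates are independent, $I_j$ has density $\rho_j$ with respect to $\nu$, and the remaining coordinates are uniform. Define $\mu'$ in the same way from the $\rho_j'$. By (a) and Kakutani's theorem [Ka], $\mu\sim\mu'$.

*Regularity of $\mu$.* Outside the blocks, $g_n\equiv1/2$. At the site $b-k$ of $I_j=[b-N,b)$, the probabilities of $\pm1$ are proportional to $\Psi(s\pm w_k)$. Here $s=\sum_{i<k}w_ix_{b-i}$ and
$$\Psi(s):=\int\exp\ell_j\Big(s+\sum_{k<i\le N}w_ix_{b-i}\Big)\,d\nu.$$
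The function $\log\Psi$ is $K_j$-Lipschitz. By (c), the kernel is therefore within $K_jw_k\le\min(v_k,1)/2$ of the uniform vector. It depends on only $k-1$ letters, and $v$ is nonincreasing. So it is $v$-regular and $1/4$-positive.

*Nonsingularity and conservativeness.* We may work with $\mu'$. By (a), $\rho_j'\le2|Y_j|$. So (b) shows that the sequences $\mu'(B_j)$ and $\|\rho_j'\circ T-\rho_j'\|_{L^1(\nu)}$ are summable. Kakutani's theorem, applied to the blocks $\widetilde I_j$, shows that $T$ is nonsingular and that
$$\frac{d\mu'\circ T^m}{d\mu'}=\prod_j\frac{\rho_j'\circ T^m}{\rho_j'},$$
where at a.e. point all but finitely many factors equal $1$.

For a.e. $x$ and all large $j$, we have $x\notin\bigcup_{i\ge j}B_i$. Since $M_i$ is nondecreasing, the product is then at least $\vartheta_j$ for $1\le m\le M_j$. Its sum over these $m$ is at least $j$. Hence $T$ is conservative.

*The associated flow.* The map $\pi:=(\pi_j)_j$ sends $\mu'$ to $\eta$, and $(\pi x,\pi Tx)\in\mathcal R$ a.e. The function $\Phi:=\sum_j\log(|Y_j|q_j(\pi_j))$ is bounded by (a). For the measure $\mu'':=e^{\Phi}\mu'$ we have
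$$\frac{d\mu''\circ T^m}{d\mu''}(x)=\Delta(\pi x,\pi T^mx).\tag{5-2}$$
Form $\widehat T$ using $\mu''$. If $G(y,t)$ is invariant under the Maharam extension of $\mathcal R$, then $G(\pi x,t)$ is $\widehat T$-invariant by (5-2).

Conversely, let $F$ be bounded and $\widehat T$-invariant. Let $x,x'$ differ at finitely many sites, and put $t':=t+\log\Delta(\pi x,\pi x')$. Since $\pi$ depends only on positive coordinates, $\pi T^mx=\pi T^mx'$ for large $m$. By (5-2), the points $\widehat T^m(x,t)$ and $\widehat T^m(x',t')$ then have the same real coordinate. They also agree on any given finite set of sites, once $m$ is large enough.

Apply Hopf's ratio ergodic theorem [Aa]. In the numerator take integrable functions of $t$ and finitely many sites. In the denominator take a fixed positive integrable function of $t$. The limits coincide at the two points, and they are dense in measure among the invariant functions. Hence $F(x,t)=F(x',t')$ on a conull set.

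Conditionally on $\pi x$, the blocks and the remaining coordinates are independent under $\mu'$. Kolmogorov's zero-one law now shows that $F(x,t)=G(\pi x,t)$ for some $G$. Every finite change of $\pi x$ comes from a finite change of $x$, so $G$ is invariant under the Maharam extension of $\mathcal R$.

Thus $T$ is ergodic and has the same associated flow as $\mathcal R$. If $\mathcal R$ preserves a measure $h\eta\sim\eta$, then $T$ preserves $(h\circ\pi)\mu''$. These two measures are both finite or both infinite, because $\Phi$ is bounded. By the theorems of Dye and Krieger ([Kri]; see also [DaSi]), the type and the associated flow determine the orbit equivalence class. So $T$ is orbit equivalent to $\mathcal R$. ∎

**Corollary 5.2.** *For a nonincreasing sequence $v$ of positive reals tending to $0$, the following are equivalent.*

*(i) $\sum_kv_k^2<\infty$.*

*(ii) For every $v$-regular chain with conservative nonsingular shift, almost all ergodic components are of type $II_1$ or $III_1$.*

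*(iii) For every half-stationary $v$-regular chain with conservative nonsingular shift, either the shift is of type $II_1$ or its Maharam extension is a $K$-automorphism.*

## 6. Concluding remarks and open problems

1. Is a conservative $T$ ergodic for every $v$-regular chain with $\sum v_k^2<\infty$? We have proved this when $v$ is summable, and when $\mu$ falls under Case 1 of Section 4. The $K$-property of $\widehat T$ is established here only in the latter situation.

2. We use positivity of the kernels on the negative half-line. This is automatic for the natural extensions considered in [DaLe]. Our results do not cover the Bernoulli shifts of [BjKoVa] whose marginals degenerate at $-\infty$. It would be interesting to find one condition that includes both classes.

3. The threshold in Corollary 5.2 differs from the threshold for uniqueness of $g$-measures. A positive kernel has a unique $g$-measure whenever $\limsup_k\sqrt k\,\operatorname{var}_k\log g<2$ [Be–Öb]. Yet Theorem 5.1 already applies to $v_k=(k\log(k+1))^{-1/2}$.

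4. For which $v\notin\ell^2$ does every ergodic flow, not only those of product type, occur as the associated flow of a $v$-regular chain?

## References

[Aa] J. Aaronson, *An introduction to infinite ergodic theory*, Amer. Math. Soc., 1997.

[ArWo] H. Araki and E. J. Woods, *A classification of factors*, Publ. RIMS Kyoto Univ. 4 (1968).

[Av] N. Avraham-Re'em, *On absolutely continuous invariant measures and Krieger-type of Markov subshifts*, arXiv:2004.05781.

[Be–Öb] N. Berger, D. Conache, A. Johansson and A. Öberg, *Doeblin measures: uniqueness and mixing properties*, arXiv:2303.13891.

[BeVa] T. Berendschot and S. Vaes, *Nonsingular Bernoulli actions of arbitrary Krieger type*, arXiv:2005.06309.

[BjKoVa] M. Björklund, Z. Kosloff and S. Vaes, *Ergodicity and type of nonsingular Bernoulli actions*, Invent. Math. 224 (2021).

[Da] A. I. Danilenko, *Weak mixing for nonsingular Bernoulli actions of countable amenable groups*, arXiv:1807.05905.

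[DaLe] A. I. Danilenko and M. Lemańczyk, *K-property for Maharam extensions of nonsingular Bernoulli and Markov shifts*, Ergodic Theory Dynam. Systems 39 (2019). Numbering follows the preprint arXiv:1611.05173.

[DaSi] A. I. Danilenko and C. E. Silva, *Ergodic theory: nonsingular transformations*, arXiv:0803.2424.

[Ha] T. Hamachi, *On a Bernoulli shift with non-identical factor measures*, Ergodic Theory Dynam. Systems 1 (1981).

[JoÖb] A. Johansson and A. Öberg, *Square summability of variations of $g$-functions and uniqueness of $g$-measures*, Math. Res. Lett. 10 (2003).

[JoÖbPo] A. Johansson, A. Öberg and M. Pollicott, *Countable state shifts and uniqueness of $g$-measures*, arXiv:math/0509109.

[Ka] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948).

[Ko1] Z. Kosloff, *On a type $III_1$ Bernoulli shift*, Ergodic Theory Dynam. Systems 31 (2011).

[Ko2] Z. Kosloff, *On the $K$ property for Maharam extensions of Bernoulli shifts and a question of Krengel*, Israel J. Math. 199 (2014).

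[Ko3] Z. Kosloff, *Proving ergodicity via divergence of ergodic sums*, arXiv:1802.07780.

[KoSo] Z. Kosloff and T. Soo, *The orbital equivalence of Bernoulli actions and their Sinai factors*, arXiv:2005.02812.

[Kr] U. Krengel, *Transformations without finite invariant measure have finite strong generators*, Lecture Notes in Math. 160, Springer, 1970.

[Kri] W. Krieger, *On ergodic flows and the isomorphism of factors*, Math. Ann. 223 (1976).

[Pa] W. Parry, *Ergodic and spectral analysis of certain infinite measure preserving transformations*, Proc. Amer. Math. Soc. 16 (1965).

[SiTh] C. E. Silva and P. Thieullen, *A skew product entropy for nonsingular transformations*, J. London Math. Soc. 52 (1995).
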